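\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathrm e}
\newcommand{\la}{\lessapprox}

\begin{document}

\title{Counting prime chains to within a power of the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(x;p)$ count the sequences of primes $p=p_1,\ldots,p_k\le px$ with $p_j\mid p_{j+1}-1$ for all $j$. Ford, Konyagin and Luca proved that $N(x;p)\le x^{1+o(1)}$ uniformly in $p$, and conjectured that $N(x;p)\ll x$. We prove that $N(x;p)\ll x(\log x)^{15}$ uniformly in $p$. We also show that the chains with at least $(\log x)^\eps$ terms number only $O(x\exp\{-(\log x)^\delta\})$, where $\delta=\delta(\eps)>0$.
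\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A \emph{prime chain} is a sequence of primes $p_1,\ldots,p_k$ with $p_j\mid p_{j+1}-1$ for $1\le j<k$. Let $N(x;p)$ be the number of chains, of any length, with $p_1=p$ and $p_k\le px$. Repeated use of the Brun--Titchmarsh inequality \cite{MV},
\begin{equation}\label{BT}
\pi(x;p,1)\le\frac{2x}{(p-1)\log(x/p)}\qquad(x>p),
\end{equation}
loses a factor of order $\log_2x$ at each step of a chain (see \cite[Theorem 3.5]{EGPS}). Ford, Konyagin and Luca \cite[Theorem 1]{FKL} sifted whole chains by small primes, and obtained
\begin{equation}\label{old}
N(x;p)\le x\exp\left\{\frac{\log x\,(\log_3x+O(1))}{\log_2x}\right\}.
\end{equation}
This bound, which is uniform in $p$, has been applied to common values of $\phi$ and $\sigma$ \cite{FLP} and to Carmichael's function \cite{FL}. The same authors showed that $N(x;2)\gg x$, and conjectured \cite[Conjecture 1]{FKL} that $N(x;p)\ll x$ uniformly in $p$.

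We know of no published improvement of \eqref{old}. A proof of another conjecture from \cite{FKL}, the Poisson--Dirichlet law for $p-1$, has recently been announced \cite{OA}. That law concerns typical primes, whereas the primes reached from a given large $p$ form a very thin set.

\subsection{}
We replace the exponential factor in \eqref{old} by a fixed power of $\log x$.

\begin{thm}\label{main}
Uniformly for all primes $p$ and all $x\ge2$,
\[
N(x;p)\ll x(\log x)^{15}.
\]
\end{thm}

The main obstacle is the possibility of many long chains. We show first that these are rare.

\begin{thm}\label{long}
For every $\eps>0$ there is a $\delta>0$ such that, uniformly in $p$ and $x\ge2$, the number of chains with $p_1=p$, $p_k\le px$ and $k\ge(\log x)^\eps$ is $O_\eps(x\exp\{-(\log x)^\delta\})$.
\end{thm}

\begin{remark}
We do not prove the conjecture $N(x;p)\ll x$. The exponent $15$ arises as $2/\vartheta-1$, where $2$ is the constant in Selberg's sieve and $\vartheta=1/8$ is our exponent of distribution. Even $\vartheta=1$ would leave a factor of about $\log x$. To reach the conjecture by this route one would have to remove the factor $2$, which reflects the parity problem.
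\end{remark}

\subsection{}
As in \cite{FKL}, we describe a chain by its links $m_j=(p_{j+1}-1)/p_j$, so that it is an orbit under the maps $n\mapsto mn+1$. In Section \ref{sec:dist} we show that the last terms of chains are evenly spread in residue classes, up to a small power of the modulus. In Section \ref{sec:poly}, repeated squaring reduces this loss until many consecutive terms of a chain can be sifted at once. This gives Theorem \ref{long}. Only short chains then remain, and for these the large sieve gives an average form of \eqref{BT} that is strong enough for Theorem \ref{main}.

Lemma \ref{count} and the use of condensed chains come from \cite{FKL}. The deepest outside result we need is Bourgain's bound for multilinear exponential sums \cite{B}. The Fourier analysis of random affine maps goes back to \cite{CDG}; see \cite{EV} for results on average over the modulus. Mean square estimates for sieve remainders appear, for example, in \cite{Fr}. Counting large character sums by high moments and the large sieve is an idea of Linnik.

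\medskip\noindent
{\bf Notation.} The letters $p$ and $\ell$ denote primes, $\log_k$ is the $k$-fold logarithm, and $e(t)=\er^{2\pi it}$. We write $\omega(n)$ for the number of distinct prime factors of $n$, and $\tau_r$ for the $r$-fold divisor function. The notation $m\sim M$ means $M\le m<2M$. All estimates are uniform in $p$.

\section{Chains as words}

A \emph{word} is a finite, possibly empty, sequence $w=(m_1,\ldots,m_k)$ of integers $\ge2$, called its \emph{letters}. It carries $n=n_0$ through the \emph{values} $n_j=m_jn_{j-1}+1$ to
\[
w(n)=n_k=A_wn+B_w,\qquad A_w=m_1\cdots m_k,\quad 0\le B_w<A_w.
\]
For a concatenation we have $B_{wv}=B_v+A_vB_w$. The \emph{weight} of a set of words is the sum of $1/A_w$ over the set.

Let $\cT_p$ be the set of words all of whose values are prime when $n_0=p$, and write $p_w=w(p)$. Let $N^*_p(X)$ be the number, and $Z_p(X)$ the weight, of the words $w\in\cT_p$ with $A_w\le X$. Every chain corresponds to a word, except that a chain beginning $2,3$ must first have its initial term removed. Since $A_w\le p_w/p$, it suffices to prove both theorems for words with $A_w\le x$.

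Let $\cA$ be the union of all the sets $\cT_p$ and the set of one-letter words. A string of consecutive letters of a word in $\cA$ is again in $\cA$. For $w\in\cA$ we have $(A_w,B_w)=1$, so the last letter of $w$ is $(A_w,B_w-1)$. Hence \emph{a word in $\cA$ is determined by $A_w$ and $B_w$}.

\begin{lem}\label{count}
For $\eps>0$ and $Y\ge1$, the words $w\in\cA$ with $A_w\le Y$ have weight $O_\eps(Y^\eps)$.
\end{lem}

\begin{proof}
Let $s=1+\eps$, and let $r$ be the product of the primes up to $y$. Consider the matrix indexed by $b,a\in(\ZZ/r\ZZ)^*$ with entries $\sum_{m\ge1,\,am+1\equiv b}m^{-s}$. As computed in \cite[\S2]{FKL}, the sum of row $b$ is
\[
\prod_{\ell>y}(1-\ell^{-s})^{-1}\prod_{\ell\mid(b-1,r)}\frac{\ell-1}{\ell^s-1}\le\frac1{2^s-1}\prod_{\ell>y}(1-\ell^{-s})^{-1}=:\rho.
\]
Fix $y$ with $\rho<1$. The sum of $A_w^{-s}$ over the $k$-letter words of $\bigcup_{p>y}\cT_p$ is at most $\phi(r)\rho^k$. Any other word of $\cA$ consists of one of finitely many prefixes, then at most one letter, then such a word. Thus $\sum_{w\in\cA}A_w^{-s}$ converges.
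\end{proof}

Given a large $Y$, put $y=(\log Y)^{100}$. Write $m=m^\flat m^\sharp$, where $m^\flat$ is composed of primes $\le y$ and $m^\sharp$ of primes $>y$. The \emph{pattern} of a word is the sequence of pairs $(m_j^\flat,M_j)$, where $M_j$ is the power of $2$ with $m_j^\sharp\sim M_j$.

\begin{lem}\label{pattern}
Fix $0<\kappa\le1/100$ and let $Y$ be large.

(a) The sum of $1/A$ over the integers $A\le Y^2$ with $A^\flat>Y^\kappa$ is at most $Y^{-\kappa/300}$.

(b) The words with $A_w\le Y^2$ and $A_w^\flat\le Y^\kappa$ have at most $Y^{4\kappa}$ different patterns.
\end{lem}

\begin{proof}
By Rankin's method, the sum in (a) is
\[
\ll Y^{-\kappa/200}\log Y\prod_{\ell\le y}(1-\ell^{-199/200})^{-1}=Y^{-\kappa/200+o(1)}.
\]
In (b), only $o(\log Y)$ letters have $M_j>1$, so the length is $k\le\frac32\kappa\log Y$. There are at most $Y^{2\kappa}\zeta(2)^k$ choices for the $m_j^\flat$, and $2^k$ for the set of $j$ with $M_j>1$. The exponents of these $M_j$ have sum at most $3\log Y$, so they can be chosen in $Y^{o(1)}$ ways. Finally, $(2\zeta(2))^k\le Y^{1.8\kappa}$.
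\end{proof}

Suppose that $w(s)=t\in[-1,0]$, where $s$ is rational with denominator $v$. Then all the values $n_j$ lie in $[-1,0]\cap v^{-1}\ZZ$, and
\begin{equation}\label{div}
m_j\mid v(1-n_j),\qquad 1\le v(1-n_j)\le2v.
\end{equation}
Here $n_j$ is determined by $t$ and the letters after $m_j$.

\begin{lem}\label{line}
There is an absolute constant $c_0>0$ such that, for all rationals $s,t\in[-1,0]$, the words $w\in\cA$ with $w(s)=t$ and $A_w\ge Y$ have weight $O(Y^{-c_0})$.
\end{lem}

\begin{proof}
We may restrict to $A_w\sim Y$ with $Y$ large. Distinct words with $w(s)=t$ have distinct $A_w$, and if there are two of them then $v<Y$. Take $\kappa=1/100$. Lemma \ref{pattern}(a) handles the words with $A_w^\flat>Y^\kappa$. For the others, fix the pattern and choose the letters from last to first. If $M_j>1$, then by \eqref{div}, $m_j^\sharp$ is a product of at most $\log(2M_j)/\log y$ primes from a known set of $o(\log Y)$ primes. This leaves at most $(2M_j)^{1/100}\le M_j^{1/50}$ choices. So these words number $O(Y^{0.06})$.
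\end{proof}

\section{Chains in residue classes}\label{sec:dist}

From now on $0<\eta\le1/10$ is fixed, $X$ is large in terms of $\eta$, and
\[
L=\log X,\qquad z=\exp(L^\eta),\qquad Z=Z_p(X).
\]
Give $\Omega=\prod_{z<\ell\le X}\ZZ/\ell\ZZ$ the uniform probability measure. A \emph{modulus} is a squarefree product of primes in $(z,X]$, and $d$ always denotes one. Let $\cH_d$ be the span of the characters $e_{h/d}(n)=e(hn/d)$ with $(h,d)=1$. Let $f_d$ be the component of $f$ in $\cH_d$, and put $f_{>V}=\sum_{d>V}f_d$. We say that $f$ has \emph{level} $Q$ if $f_{>Q}=0$.

If $g\ge0$, its Fourier coefficients are bounded by $\int g$. Hence
\begin{equation}\label{low}
|g-g_{>V}|\le V^2\textstyle\int g.
\end{equation}
Suppose also that $g$ has level $Q$. Let $\Phi_m$ be linear functionals such that $\Phi_m(e_{h/d})$ is bounded by $1$ and has period $d$ in $m$, and let $\overline\Phi$ be their mean over $m$. Then, for any set $I$ of at least $Q^3$ consecutive integers,
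\begin{equation}\label{period}
\Bigl|\frac1{|I|}\sum_{m\in I}\Phi_m(g)-\overline\Phi(g)\Bigr|\le\textstyle\int g.
\end{equation}

Let $U_{A,B}f(n)$ be the mean of $f$ over the points that agree with $An+B$ at every $\ell\nmid A$. Thus
\[
U_{A,B}\,e_{h/d}=1_{(A,d)=1}\,e(hB/d)\,e_{hA/d}.
\]
With $U_w=U_{A_w,B_w}$ we have $U_{wv}=U_wU_v$. The \emph{mass} of a nonnegative combination of the $U_{A,B}$ is the sum of its coefficients. Such an operator preserves nonnegativity and each $\cH_d$. It multiplies integrals by its mass, and its norms on $L^2$ and $L^\infty$ are at most its mass.

For $w\in\cT_p$, let $E_wf$ be the mean of $f$ over the points that agree with $p_w$ at every $\ell$ which neither divides $A_w$ nor belongs to the chain. Checking on characters, we find that for $wu\in\cT_p$,
\begin{equation}\label{EU}
E_{wu}f=E_wU_uf,
\end{equation}
provided that $f$ has level $Q$ and the primes after $p_w$ in the chain exceed $Q$. Define
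\[
\Lambda_{X'}(f)=\sum_{w\in\cT_p,\ X'\le A_w\le X}\frac{E_wf}{A_w}.
\]
This functional is positive, and $\Lambda_{X'}(|f|)^2\le Z\Lambda_{X'}(|f|^2)$.

\begin{lem}\label{huge}
If $g\ge0$ has level $Q$ and $w\in\cT_p$, then
\[
\sum_{Q^3<m\le X}m^{-1}E_wU_{m,1}g\ll L^2\textstyle\int g.
\]
\end{lem}

\begin{proof}
Under $E_w$, each coordinate is either uniform or a fixed nonzero residue. So the mean of $E_wU_{m,1}$ over $m$ is a product measure with density at most $\prod_\ell(1+1/\ell)\ll L$. Apply \eqref{period} on dyadic intervals.
\end{proof}

\begin{lem}\label{bourgain}
For each $\gamma>0$ there are $k\ge1$, $0<\beta\le1/10$ and $\tau>0$ with the following property. Let $\mu_1,\ldots,\mu_k$ be measures of mass at most $1$ on $\ZZ/d\ZZ$. Suppose that each gives mass at most $q^{-\gamma}$ to every class modulo $q$, for all $q\mid d$ with $q>d^\beta$. Then, for $(h,d)=1$,
\[
\sum_{x_1,\ldots,x_k}\mu_1(x_1)\cdots\mu_k(x_k)\,e(hx_1\cdots x_k/d)\ll_\gamma d^{-\tau}.
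\]
\end{lem}

\begin{proof}
For uniform probability measures on sets, this is Bourgain's theorem \cite{B}, in the form quoted in \cite[Lemma 1]{BG}. Take the constants belonging to $\gamma/2$. In general $\mu_i=\int_0^11_{S(t)}\,dt$, where $S(t)=\{x:\mu_i(x)>t\}$. The $t$ with $t\le d^{-2}$ or $t|S(t)|\le d^{-\beta\gamma/2}$ contribute mass at most $d^{-1}+2d^{-\beta\gamma/2}\log d$. For the other $t$, a class modulo $q$ contains at most $q^{-\gamma}/t<q^{-\gamma/2}|S(t)|$ elements of $S(t)$. The lemma follows after decreasing $\tau$.
\end{proof}

\begin{thm}\label{dist}
There is an absolute constant $C_0$ such that, if $z\le Q\le X$ and $g\ge0$ has level $Q$, then
\[
\Lambda_{Q^{C_0}}(g)\le Q^{1/16}Z\textstyle\int g.
\]
\end{thm}

\begin{proof}
Let $\kappa=10^{-7}$ and $\gamma=\kappa^2/10^5$, and take $k,\beta,\tau$ from Lemma \ref{bourgain}. Put
\begin{gather*}
Y=Q^{\kappa\beta/100},\qquad W=Q^{\kappa/10}\ge Y^{100},\\
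J_0=16000/\kappa,\quad J_1=\lceil12/(\kappa\tau)\rceil,\quad J=k(J_0+J_1),\quad C_0=12J+1.
\end{gather*}
Note that $L=Q^{o(1)}$.

\smallskip\emph{Step 1. Blocks.}
By \eqref{EU} and Lemmas \ref{count} and \ref{huge}, the words $w'mu$ with $m>Q^3$ and $A_u\le Q^{12J}$ contribute at most $Q^{o(1)}Z\int g$.

We cut each remaining word into \emph{blocks}, reading from the right. A letter exceeding $Y$ is a \emph{long} block. Otherwise we collect letters into a \emph{short} block, stopping when their product reaches $Y$ or the next letter exceeds $Y$. A short block has product less than $Y^2$, and of any two adjacent blocks one has product at least $Y$. Still reading from the right, group the blocks into minimal runs with product at least $Q^3$, and join these runs in pairs to form \emph{segments}. The product of a segment lies in $[Q^6,Q^{12}]$. Stop after $J$ segments. The word is now $w'u_1\cdots u_n$, with $A_{w'}>Q$ and $n=O(1)$ blocks $u_i$.

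Let $a(A)$ be the number of words in $\cA$ with product $A$. Call a short block with product $A$ \emph{thick} if $a(A)\ge A^{1-\kappa}$, and \emph{smooth} if $A^\flat>Y^\kappa$. Long blocks are neither. The \emph{size} of a block is the power $M$ of $2$ with $A\sim M$, and the size of a set of blocks is the product of their sizes. The \emph{class} of a long block consists of all letters $m\sim M$. The class of a short block consists of all $u\in\cA$ with $A_u\le Y^2$ and $A_u\sim M$ that agree with it as to thickness and smoothness.

There are $Q^{o(1)}$ choices for the classes and their grouping, and we fix one. Let $T_i=\sum_uU_u/A_u$, summed over the $i$-th class. It has mass at most $Q^{o(1)}$. By \eqref{EU} it suffices to prove that
\begin{equation}\label{goal}
\|T_1\cdots T_ng\|_\infty\le Q^{1/20}\textstyle\int g.
\end{equation}
Once the products of the blocks in a run are fixed, the number $B$ of the run determines the blocks, since the numbers $B_{u_i}$ are its mixed radix digits.

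\smallskip\emph{Step 2. A mostly thick segment.}
Suppose that in some segment the blocks which are not thick have total size at most $Q^\kappa$. By Lemma \ref{count}, a thick class of size $M$ contains at most $M^\kappa Q^{o(1)}$ different products. So the products of the blocks in this segment can be chosen in at most $Q^{14\kappa}$ ways. For each choice, with total product $A$, the corresponding operator is dominated by $A^{-1}\sum_{0\le B<A}U_{A,B}$. By \eqref{period}, this maps any $g'\ge0$ of level $Q$ to a function bounded by $2\int g'$, and \eqref{goal} follows.

We may therefore assume that in every segment the blocks which are not thick have total size greater than $Q^\kappa$. The \emph{core} of a segment consists of two \emph{sides}: the shortest runs of size at least $W$ that end and begin, respectively, where the two halves of the segment meet. Removing the outermost block of each side, if it is long, leaves the \emph{interior}, which has size at most $W^2Y^4$. Call a core \emph{rich} if its smooth blocks have total size greater than $W^{1/2}$. In Steps 3 and 4, $d$ is any modulus with $Q^\kappa<d\le Q$.

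\smallskip\emph{Step 3. If a core is not rich, the product of its $T_i$ is dominated by an operator of mass at most $W^{24\kappa+o(1)}$ whose norm on each such $\cH_d$ is at most $W^{-1/400}$.}

Each side has at most $3\log W/\log Y$ blocks. Fix the smooth blocks and the patterns of the other short blocks. By Lemmas \ref{count} and \ref{pattern}, summing over these choices costs a factor $W^{24\kappa+o(1)}$. In a block with a fixed pattern, write $U_{m,1}=U_{m^\sharp,0}U_{m^\flat,1}$, and let each $m^\sharp>1$ run over all integers in its dyadic interval that are free of primes $\le y$. A long letter runs over its whole dyadic interval. This gives operators
\[
F_0D_1F_1\cdots D_tF_t,\qquad D_j=M_j^{-1}\sum_mU_{m,0},
\]
where $t=o(\log W)$, each $F_j$ is a single $U_{A,B}$, and $m\sim M_j$ runs over the set just described. Put $M_j'=\min(M_j,d)$. On each side of the core $\prod M_j\ge W^{1/2-3\kappa-o(1)}$, and so $\prod M_j'\ge W^{1/3}$.

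For Dirichlet characters $\chi$ modulo $d$, the functions
\begin{equation}\label{basis}
v_\chi=\phi(d)^{-1/2}\sum_h\overline\chi(h)e_{h/d}
\end{equation}
form an orthonormal basis of $\cH_d$, and $U_{m,0}v_\chi=\chi(m)v_\chi$. Let $P_j$ project onto those $v_\chi$ whose eigenvalue under $D_j$ exceeds $(M_j')^{-1/100}$ in absolute value. If $r$ is the least integer with $M_j^r\ge d$, orthogonality gives
\[
\sum_\chi\Bigl|M_j^{-1}\sum_m\chi(m)\Bigr|^{2r}\le(2^r+1)\max_b\tau_r(b),
\]
where $b$ runs over products of $r$ values of $m$. For a long letter, $r=O(1)$ and the right side is $d^{o(1)}$. Otherwise $r=o(\log d)$, and $b\le d^2$ has at most $2\log d/\log y$ prime factors, so the right side is at most $d^{1/50+o(1)}$. Since $(M'_j)^r\le d^2$, the rank of $P_j$ is at most $d^{0.07}$.

For $i<j$, the operator $F_iD_{i+1}\cdots F_{j-1}$ has mass at most $1$. It involves only $U_{A,B}$ with $1\le B\le W^3\le d^{0.3}$, because the intervening letters lie in the interior. Evaluating the Gauss sum prime by prime,
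\[
|\langle U_{A,B}v_\chi,v_\psi\rangle|\le\sqrt{d\,(B,d)}/\phi(d)\le d^{-0.35+o(1)}.
\]
Hence $\|P_iF_iD_{i+1}\cdots F_{j-1}P_j\|\le d^{-1/4}$.

Now expand each $D_j$ as $D_jP_j+D_j(1-P_j)$. Group the terms having at least two factors of the first kind according to the first and last such factor. These contribute at most $t^2d^{-1/4}$ to the norm. In each of the other $t+1$ terms, one side of the core has only factors of the second kind, so the norm is at most $W^{-1/300}$. Since $1/300-24\kappa>1/400$, the assertion follows.

\smallskip\emph{Step 4. If the first of $k$ consecutive segments has a rich core, the product $S$ of their $T_i$ has norm at most $d^{-\tau/3}$ on $\cH_d$.}

Only blocks with product coprime to $d$ matter. Let $\bA=(A_i)$ list the products of the blocks in the first segment, and put $A=\prod A_i$. Let $c_i$ be the number of words in the $i$-th class with product $A_i$, increased by $Y^{\kappa/300}$ if the class is smooth. Put $c(\bA)=\prod c_i$. By Lemmas \ref{count} and \ref{pattern}(a), $\sum_{\bA}c(\bA)/A\le Q^{o(1)}$.

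Let $u$ run over the choices for the first segment with given $\bA$, and $v$ over the choices for the other $k-1$ segments. The operator $\sum_uU_uU_v$ permutes the $e_{h/d}$, multiplying them by numbers of absolute value $|\sum_ue(hA_vB_u/d)|$. By Cauchy--Schwarz,
\[
\|S\|^2\le Q^{o(1)}\max_{(h,d)=1}\sum_{\bA,v}\frac1{A\,c(\bA)A_v}\Bigl|\sum_ue(hA_vB_u/d)\Bigr|^2.
\]
The last sum has the form in Lemma \ref{bourgain}. Here $\mu_1$ puts mass $1/(Ac(\bA))$ at $B_u-B_{u'}$ for each pair $u,u'$ with the same $\bA$. For $j\ge2$, $\mu_j$ puts mass $1/A'$ at $A'$ for each choice of the $j$-th segment with product $A'$. All these measures have mass at most $Q^{o(1)}$. To check the remaining hypothesis, let $q\mid d$ with $q>d^\beta$, and put $V=\min(q,W)$. Then $V\ge Y^{100}$ and $V\ge q^{\kappa/10}$.

The interior of the rich core has size at most $W^3$ and contains at least $\log W/(4\log Y)$ smooth blocks. On a logarithmic scale, cover it by at most $7\log W/\log V$ intervals of length $\frac12\log V$. One of them yields a run of size at most $V^{1/2}Y^2$ with at least $\log V/(28\log Y)$ smooth blocks. Fix $u$, and fix $u'$ outside this run. The product of the run is less than $q$, so the class of $B_u-B_{u'}$ modulo $q$ determines $u'$. Thus $\mu_1$ gives each class mass at most $Q^{o(1)}V^{-\kappa/8400}\le q^{-\gamma}$.

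Now let $j\ge2$. If the $j$-th segment has a block of size at least $V^{1/3}$, that block is long. Fixing the others shows that each class has $\mu_j$-mass at most $Q^{o(1)}V^{-1/3}$. Otherwise, choose blocks that are not thick and have total size in $[V^{1/3},V^{2/3}]$, and fix the others. The class determines the product of the chosen blocks as an integer. This integer has $Q^{o(1)}$ relevant factorizations, each of weight at most $V^{-\kappa/3}$. In both cases the mass is at most $q^{-\gamma}$. After normalizing the measures, Lemma \ref{bourgain} gives $\|S\|^2\le Q^{o(1)}d^{-\tau}$.

\smallskip\emph{Step 5. Conclusion.}
Divide the segments into $J_0+J_1$ groups of $k$ consecutive ones. Either Step 3 applies to $J_0$ cores, or Step 4 applies to $J_1$ groups. In both cases $T_1\cdots T_n$ is dominated by an operator $T$ of mass at most $Q^{1/100}$ whose norm on $\cH_d$ is at most $Q^{-3}$ for $Q^\kappa<d\le Q$. On $\cH_d$ we have $\|f\|_\infty\le\sqrt d\,\|f\|_2$. Therefore $\|Tg\|_\infty\le(Q^{1/100+2\kappa}+Q^{-1/2})\int g$, which proves \eqref{goal}.
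\end{proof}

\section{Sieve polynomials}\label{sec:poly}

We next remove the factor $Q^{1/16}$ for the functions that occur in sieves. Let $R\le L$ be a positive integer. Let $S$ be a set of at most $R$ rationals in $[-1,0]$ with denominators at most $X^R$. Let $S_\ell$ be the set of residues modulo $\ell$ of the members with denominator prime to $\ell$, and put $S_d=\prod_{\ell\mid d}S_\ell$. A \emph{sieve polynomial} of order $R$ with \emph{point set} $S$ is a function
\[
\sum_{\omega(d)\le10R\log L}\ \sum_{b\in S_d}c_{d,b}\,\xi_{d,b},\qquad \xi_{d,b}(n)=\prod_{\ell\mid d}\Bigl(1_{n\equiv b\ (\ell)}-\frac1\ell\Bigr)\in\cH_d,
\]
with all $c_{d,b}\in[-1,1]$. Let $\cF_R$ be the convex hull of all sieve polynomials of order $R$. We need three facts about sieve polynomials $g,g'$ of order $R\le L/2$ with point sets $S,S'$.

(i) If $A_u\le X$, then $U_ug$ is a sieve polynomial of order $2R$ with point set $u^{-1}(S)$.

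(ii) The function $L^{-30R}gg'$ is a sieve polynomial of order $2R$ with point set $S\cup S'$. In particular $\|g\|_2^2\le L^{30R}$. Indeed,
\[
\xi_{\ell,b}\xi_{\ell,b'}=1_{b=b'}(\xi_{\ell,b}+\ell^{-1})-(\xi_{\ell,b}+\xi_{\ell,b'})/\ell-\ell^{-2}.
\]
So the coefficient of $\xi_{d,b}$ in $gg'$ is at most $4^{\omega(d)}\prod_\ell(1+R/\ell+R^2/\ell^2)$ in absolute value. Here $\omega(d)\le20R\log L$ and $\sum_\ell1/\ell\le\log L$.

(iii) The same identity gives
\[
|\langle g_d,g'_d\rangle|\le\prod_{\ell\mid d}\Bigl(\frac{|S_\ell\cap S'_\ell|}\ell+\frac{R^2}{\ell^2}\Bigr).
\]
If $S\cap S'=\emptyset$, then $\sum_\ell|S_\ell\cap S_\ell'|\le2R^3L$, because the difference of two points has a nonzero numerator of absolute value at most $X^{2R}$.

\begin{lem}\label{smooth}
Let $T=\sum_uU_u/A_u$, summed over a set of words $u\in\cA$ with $Y\le A_u\le X$. Suppose that $T$ has mass at most $\cM$, where $\cM\ge1$. Then, for $R\le L/4$, $g\in\cF_R$ and $V\ge1$,
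\[
\|(Tg)_{>V}\|_2^2\ll\cM^2\bigl(V^{-1/2}+L^{32R}Y^{-c_0}\bigr).
\]
Moreover, $\cM^{-2}L^{-60R}((Tg)_{>V})^2\in\cF_{4R}$.
\end{lem}

\begin{proof}
The last claim follows from (i) and (ii). For the first, we may suppose that $g$ is a sieve polynomial, and we expand the square as a sum over $u,u'$. Given $u$, the words $u'$ for which $u^{-1}(S)$ meets $u'^{-1}(S)$ have weight $O(R^2Y^{-c_0})$, by Lemma \ref{line}. For these pairs the inner product is at most $L^{30R}$. For the other pairs, (iii) bounds it by
\[
V^{-1/2}\prod_{\ell>z}\bigl(1+s_\ell\ell^{-1/2}+L^2\ell^{-3/2}\bigr)\ll V^{-1/2},
\]
where the numbers $s_\ell\ge0$ have sum at most $2L^4$.
\end{proof}

Let $T_Y$ be the operator of Lemma \ref{smooth} formed from those words whose letters after the first have product less than $Y$. By Lemma \ref{count}, its mass is at most
\[
\cM_Y:=L^2\sum_{u\in\cA,\ A_u<Y}1/A_u\ll_\eps L^2Y^\eps.
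\]
Let $g\ge0$ have level $Q$, and suppose that $X''=X'/(YQ^3)\ge Q$. From each word remove the shortest suffix with product at least $Y$. If the first letter of this suffix exceeds $Q^3$, use Lemma \ref{huge}. By \eqref{EU} and positivity,
\begin{equation}\label{suffix}
\Lambda_{X'}(g)\le\Lambda_{X''}(T_Yg)+O\bigl(\cM_YZ\textstyle\int g\bigr).
\end{equation}

\begin{lem}\label{square}
Let $R\le L^{1/2}$ and $H\ge400R\log L$. Let $g\in\cF_R$ be nonnegative, of level $Q\le\exp(L^{1-\eta})$, with $\int g\le\er^{-H}$. Then $\Lambda_{\sqrt X}(g)\le\er^{-H/50}Z$.
\end{lem}

\begin{proof}
Fix an integer $i$ that is large in terms of $\eta$, and put $K=2^i/6\ge200$. Consider the assertion $\Lambda_{X'}(g)\le\er^{-H/50}Z$ for parameters $(R,Q,H,X')$ in the wider range
\begin{equation}\label{range}
R\le L/4,\quad \log Q\le L^{1-\eta/2},\quad H\ge400R\log L,\quad X'\ge X^{1/3}.
\end{equation}
If $H\ge3\log Q$, it follows from \eqref{low}. Otherwise, put
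\[
V_j=\exp(2^jH/3),\qquad Y=V_i^{1/c_0},\qquad X''=X'/(YQ^3).
\]
We shall deduce the assertion from the one with parameters $(4R,Q^2,KH,X'')$.

We have $\log(YQ^3)\ll_\eta L^{1-\eta/2}$ and $\cM:=\cM_Y\le\er^{H/100}$. Put $G=T_Yg$. As $L^{32R}\le V_0^{1/2}$, Lemma \ref{smooth} gives $\|G_{>V_j}\|_2^2\ll\cM^2V_j^{-1/2}$ for $0\le j\le i$. We split $G$ into three parts.

By \eqref{low}, $|G-G_{>V_0}|\le\cM\er^{-H/3}$. Next let $f=G_{>V_j}-G_{>V_{j+1}}$ with $j<i$. Then $f^2$ has level $V_j^4$, and $f=0$ unless $V_j^4\ge z$. Theorem \ref{dist} gives $\Lambda_{X''}(f^2)\ll\cM^2V_j^{-1/4}Z$, so $\Lambda_{X''}(|f|)\ll\cM V_j^{-1/8}Z$. Finally, $g'=\cM^{-2}L^{-60R}(G_{>V_i})^2$ lies in $\cF_{4R}$, has level $Q^2$, and satisfies $\int g'\le\er^{-KH}$. The assertion for $g'$ gives
\[
\Lambda_{X''}(|G_{>V_i}|)\le\cM L^{30R}\er^{-KH/100}Z\le\er^{-H}Z.
\]
By \eqref{suffix}, $\Lambda_{X'}(g)\ll\cM\er^{-H/24}Z$, which completes the deduction.

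Each step multiplies $H/\log Q$ by $K/2$. Starting from the parameters of the lemma, we therefore reach $H\ge3\log Q$ after $n\le1+\log(3L)/\log(K/2)$ steps. If $i$ is large enough, then $4^n\le L^{\eta/2}$, and \eqref{range} holds throughout.
\end{proof}

\begin{lem}\label{key}
There is an absolute constant $C_1$ with the following property. Let $R\le L^{\eta/2}$, and let $g\in\cF_R$ have level $\exp(\frac12L^{1-\eta})$. If $T$ is as in Lemma \ref{smooth} with $Y\ge L^{C_1R}$, then
\[
\Lambda_{\sqrt X}\bigl(|Tg-\textstyle\int Tg|\bigr)\le L^{-3R}\cM Z.
\]
\end{lem}

\begin{proof}
We have $Tg-\int Tg=(Tg)_{>z}$. Take $C_1=3500/c_0$ and $H=3400R\log L$. By Lemma \ref{smooth}, the function $g'=\cM^{-2}L^{-60R}((Tg)_{>z})^2\in\cF_{4R}$ has integral at most $\er^{-H}$. Lemma \ref{square} gives $\Lambda_{\sqrt X}(g')\le L^{-68R}Z$. Now apply Cauchy--Schwarz.
\end{proof}

\section{Long chains: proof of Theorem \ref{long}}

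Let $v\in\cA$ have $R-1$ letters, where $R\le L^{\eta/2}$ and $A_v\le X$. Let $S$ consist of the numbers $-B_u/A_u$, where $u$ runs over the prefixes of $v$, including the empty word and $v$ itself. These numbers decrease strictly, so $|S|=R$. Moreover $|S_\ell|=R$ for all but $O(R^2L)$ primes $\ell$. Put $z'=\exp(L^{1-2\eta})$, and let $r(n)$ count the primes $\ell\in(z,z']$ with $n\bmod\ell\in S_\ell$. Choose an even $s\in[8R\log L,10R\log L]$, and define Brun's weight
\[
\nu_v(n)=\sum_{i\le s}(-1)^i\binom{r(n)}i.
\]
It has level $\exp(\frac12L^{1-\eta})$. Its coefficients with respect to the $\xi_{d,b}$ are bounded by $\prod_\ell(1+R/\ell)$, so $L^{-R}\nu_v\in\cF_R$. We have $1_{r=0}\le\nu_v\le1_{r=0}+\binom r{s+1}$. Hence, by Mertens' theorem,
\begin{equation}\label{brun}
\int\nu_v\le\prod_{z<\ell\le z'}\Bigl(1-\frac{|S_\ell|}\ell\Bigr)+\frac{(R\log L)^{s+1}}{(s+1)!}\le(2L^{3\eta-1})^R.
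\end{equation}
If $wv\in\cT_p$ and $z'\le A_w\le X$, then $r(p_w)=0$. The functional $E_w$ averages over only $O(L)$ coordinates, each of which falls in $S_\ell$ with probability at most $R/z$. Therefore
\begin{equation}\label{detect}
E_w\nu_v\ge1/2.
\end{equation}

\begin{lem}\label{condensed}
Let $R=\lfloor L^{\eta/2}\rfloor$ and $\Delta=\exp(L^{1-4\eta})$. Call $w\in\cT_p$ \emph{condensed} if $X^{3/4}\le A_w\le X$ and $w$ ends with $R-1$ letters whose product is at most $\Delta$. The condensed words have weight at most $\er^{-R}Z$.
\end{lem}

\begin{proof}
Let $v$ be the word formed by the last $R-1$ letters. Take $Y=L^{C_1R}$, so that $\cM_Y=L^{o(R)}$. By \eqref{suffix}, Lemma \ref{key} and \eqref{brun},
\[
\Lambda_{X^{2/3}}(\nu_v)\ll\cM_YZ\bigl(\textstyle\int\nu_v+L^{-2R}\bigr)\le L^{(3\eta-1+o(1))R}Z.
\]
The possible words $v$ have weight at most $(\log\Delta)^R=L^{(1-4\eta)R}$. By \eqref{detect}, the condensed words have weight at most $L^{(-\eta+o(1))R}Z$.
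\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
If a word with $A_w\le X$ is not condensed, then deleting at most $R-1$ final letters leaves a product at most $X/\Delta$. Hence $Z_p(X)\le\er^{-R}Z_p(X)+L^RZ_p(X/\Delta)$, and so
\[
\log Z_p(X)\le\log Z_p(X/\Delta)+L^\eta.
\]
It follows that $\log Z_p(X)\le\log Z_p(\sqrt X)+O(L^{5\eta})$. For bounded $X$ we use Lemma \ref{count}. Thus $\log Z_p(X)\ll_\eta L^{5\eta}$, and since $\eta$ is arbitrary,
\begin{equation}\label{sub}
\sup_pZ_p(X)\le\exp(L^{o(1)}).
\end{equation}

Now let $0<\eps\le1/2$ and $\eta=\eps/5$. Suppose that $w\in\cT_p$ has $A_w\le X$ and at least $L^\eps-2$ letters. Consider the numbers $\log A_u$ for the nonempty prefixes $u$ of $w$. They are at least $\log2$ apart, and are covered by $O(\log L)$ intervals $[\frac34L',L']$ with $L'=(3/4)^iL$. One interval contains $\gg L^\eps/\log L$ of them, so that $L'\gg L^\eps/\log L$. Some subinterval of length $(L')^{1-4\eta}$ then contains $\gg L^\eta/\log L$ of them. Hence $w$ has a prefix that is condensed, with $\er^{L'}$ in place of $X$. By Lemma \ref{condensed}, such words $w$ have weight
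\[
\ll(\log L)\exp(-L^{\eps\eta/3})\Bigl(\sup_pZ_p(X)\Bigr)^2.
\]
By \eqref{sub}, their number is $O_\eps(X\exp(-L^{\eps\eta/4}))$.
\end{proof}

\section{Short chains: proof of Theorem \ref{main}}

In this section $\eta=1/10$ and $\eps=10^{-7}$, and we put
\[
D=X^{1/8-\eps},\qquad Q=D^2,\qquad V=\exp(L^{1/5}),\qquad N_0=\exp(L^{1/4}).
\]
We write $F\la G$ for $F\le\exp(O(L^{1/9}))G$. This absorbs factors such as $z^{O(\log L)}$, but no fixed positive power of $V$.

For a modulus $q$ and a power $M$ of $2$, let $\rho_M(q)$ be the maximum of $M^{-1}|\sum_{m\in I}\chi(m)|$. Here $\chi$ runs over the primitive characters modulo $q$, and $I$ over the intervals of at most $M$ integers in $[1,2M)$. Thus $\rho_M(q)\le1$. Call $M$ \emph{useful} if $\exp(L^{19/20})\le M\le X$. For useful $M$, the P\'olya--Vinogradov inequality and the large sieve \cite[Theorem 7.13]{IK} give
\begin{align}
\rho_M(q)&\ll L\sqrt q/M&&(1<q\le X),\label{PV}\\
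\sum_{q\le F}\rho_M(q)^{2r}&\la1+F^2/M^r&&(r\in\ZZ,\ 1\le r\le3L^{1/20}).\label{LS}
\end{align}
To see \eqref{LS}, bound the sum over $I$ by
\[
\int_{-1/2}^{1/2}\min(M,|\alpha|^{-1})\Bigl|\sum_{m<2M}\chi(m)e(\alpha m)\Bigr|\,d\alpha.
\]
Then use H\"older's inequality, and apply the large sieve to the $r$-th power of the inner sum, noting that $\sum_{n\le N}\tau_r(n)^2\le N(\log\er N)^{r^2}$.

Call a modulus $q\in(1,X]$ \emph{exceptional} if $\omega(q)\le8\log L$ and $\rho_M(q)>1/V$ for some useful $M$. By \eqref{LS} with $r=\lceil2L/\log M\rceil$, there are at most $\exp(O(L^{1/4}))$ such $q$. By \eqref{PV}, the largest prime factor of each exceeds $\exp(L^{9/10})$. So the set $\mathcal B$ of these largest prime factors satisfies $\sum_{\ell\in\mathcal B}1/\ell=o(1)$. Call a modulus $d\le Q$ \emph{good} if $\omega(d)\le8\log L$ and $d$ has no prime factor in $\mathcal B$. No good modulus is exceptional.

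In the next two lemmas, $M_1,\ldots,M_k\ge2$ are powers of $2$ and $N$ is an integer, with
\[
k\le L^{\eps/20},\qquad N_0\le N\le2D,\qquad 2^{-k}X\le M_1\cdots M_kN\le2X.
\]
Also, $\cW$ is any set of words $(m_1,\ldots,m_k)\in\cT_p$ with $m_i\sim M_i$ for all $i$.

\begin{lem}\label{mean}
Let $\psi=\sum_dc_d\xi_{d,0}$ with $c_d\in[-1,1]$, where $d$ runs over the good moduli in $(V,D]$ with $\omega(d)\le4\log L$. Let $I$ be any set of integers in $[2,N]$, and let $f=N^{-1}\sum_{m\in I}U_{m,1}\psi$. Then
\[
\sum_{w\in\cW}E_w(f^2)\la V^{-\eps/2}M_1\cdots M_k.
\]
\end{lem}

\begin{proof}
Write $\rho_i=\rho_{M_i}$. Put $\beta_i=\frac25\log M_i/\log Q$ if $M_i$ is useful, and $\beta_i=0$ otherwise. For useful $M_i=Q^t$ we claim that
\begin{equation}\label{credit}
\sum_{q\le Q}\rho_i(q)^{2/\beta_i}\la1.
\end{equation}
If $t\le5/8$, there is an integer $r\in[2/t,5/(2t)]$, and we use \eqref{LS}. If $t>5/8$, then \eqref{PV} gives $\rho_i(q)\ll LQ^{-t/5}$ for $q>1$. This proves the claim.

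The $M_i$ that are not useful have product $X^{o(1)}$, while $M_1\cdots M_k\ge X^{7/8}$. So there is a least $j$ with $\beta_1+\cdots+\beta_j\ge1+\eps$. Put
\[
P=M_1\cdots M_{j-1},\qquad Y=M_{j+1}\cdots M_kN.
\]
Then $M_j$ is useful, $P\le X^{5/8}$ and $PM_j>Q$. Define
\[
T_i=M_i^{-1}\sum_{m\sim M_i}U_{m,1},\qquad G=T_{j+1}\cdots T_k(f^2),\qquad \Phi=P^{-1}\sum_uE_uT_j,
\]
where $u$ runs over the distinct prefixes of length $j-1$ of words in $\cW$. By \eqref{EU} and positivity, it suffices to show that $\Phi(G)\la V^{-\eps/2}$.

\smallskip\emph{The letters after the $j$-th.}
Only good moduli occur in $G$. We claim that, for $F\ge1$,
\begin{equation}\label{back}
\|G_{>F}\|_2^2\la F^{-1}+Y^{\eps-1}.
\end{equation}
By (i) and (ii) of Section \ref{sec:poly}, $G$ is $L^{O(1)}$ times an average of sieve polynomials of bounded order. Their point sets are $\{(vm)^{-1}(0),(vm')^{-1}(0)\}$, where $v=(m_{j+1},\ldots,m_k)$ with $m_i\sim M_i$, and $m,m'\le N$. For two of them with disjoint point sets, (iii) and the bound $\omega(d)\le8\log L$ give $\sum_dd\,|\langle g_d,g_d'\rangle|\le L^{O(\log L)}$. This accounts for the term $F^{-1}$.

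For the other pairs the inner product is at most $L^{O(1)}$. We must count the words $vm$ that carry a given rational, of denominator at most $2^kY$, to $0$. By Rankin's method, a positive integer up to $2^{k+1}Y$ has at most $(2M)^{\eps/2}\exp\{O((\log Y)^{1-\eps/2})\}$ divisors below $2M$. By \eqref{div}, and since $k\le(\log Y)^{\eps/5}$, there are at most $Y^\eps$ such words. This proves \eqref{back}.

The same argument applied to $f$, where the point sets are $\{-1/m\}$, gives
\begin{equation}\label{intG}
\textstyle\int G\le\|f\|_2^2\la V^{-1}+N^{-1}\ll V^{-1}.
\end{equation}

\smallskip\emph{The first $j$ letters.}
Let $d$ be good. Consider all words $(m_1,\ldots,m_i)$ with $m_l\sim M_l$ whose letters and values $p=n_0,\ldots,n_i$ are coprime to $d$. Let $\mu_{i,d}$ put mass $1/(M_1\cdots M_i)$ at $n_i\bmod d$ for each of them, and let $\Gamma_i(d)=\sum_b\mu_{i,d}(b)^2\le1$. For $q\mid d$, the reduction modulo $q$ of a measure $\mu\le\mu_{i,d}$ is at most $\mu_{i,q}$. So the characters $\chi$ modulo $d$ of conductor $q$ satisfy
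\[
\sum_\chi\Bigl|\sum_b\mu(b)\chi(b)\Bigr|^2\le q\,\Gamma_i(q).
\]
By M\"obius inversion, they also satisfy $|\sum_{m\sim M_i}\chi(m)|\le2^{\omega(d)}\rho_i(q)M_i$. Parseval's identity on $(\ZZ/d\ZZ)^*$ now gives
\begin{equation}\label{rec}
\Gamma_i(d)\le L^{O(1)}\sum_{q\mid d}\frac qd\,\rho_i(q)^2\,\Gamma_{i-1}(q).
\end{equation}

On $\cH_d$, the functional $P^{-1}\sum_uE_u$ is integration against a measure $\mu\le\mu_{j-1,d}$. On units, the function $v_\chi$ of \eqref{basis} is $\chi$ times a constant of absolute value $\sqrt{q/\phi(d)}$. Also $U_{m,1}=U_{m,0}U_{1,1}$, and $U_{1,1}$ is unitary. Hence the norm $\|\Phi\|_d$ of $\Phi$ on $\cH_d$ satisfies
\[
\|\Phi\|_d^2\le L^{O(1)}\sum_{q\mid d}\frac{q^2}d\,\rho_j(q)^2\,\Gamma_{j-1}(q).
\]
Summing over good $d$, we get
\begin{equation}\label{fwd}
\sum_{F<d\le2F}\|\Phi\|_d^2\la1+F\Sigma,\qquad\text{where}\quad\Sigma=\sum_{q>1\text{ good}}\rho_j(q)^2\,\Gamma_{j-1}(q).
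\end{equation}

Iterating \eqref{rec} gives
\[
\Sigma\la\sum\frac{q_1}{q_j}\prod_{i\le j}\rho_i(q_i)^2,
\]
summed over good $q_1\mid q_2\mid\cdots\mid q_j$ with $q_j>1$. When any one $q_i$ is fixed, the sum of $q_1/q_j$ over the others is at most $L^{O(k)}\la1$. Let $\theta_i\ge0$ be attached to the useful indices $i\le j$, with sum $\theta\le1$. By \eqref{credit} and H\"older's inequality,
\[
\sum\frac{q_1}{q_j}\prod_i\rho_i(q_i)^{2\theta_i/\beta_i}\la Q^{1-\theta}.
\]
We use this in two ways. First take $\theta_i=\beta_i/(\beta_1+\cdots+\beta_j)$. This leaves a spare factor $\rho_j(q_j)^\eps\le V^{-\eps}$. Second, take $\theta_j=0$ and $\theta_i=\beta_i/\max(1,\beta_1+\cdots+\beta_{j-1})$ for $i<j$, and apply \eqref{PV} to $\rho_j$. We obtain
\[
\Sigma\la V^{-\eps}\qquad\text{and}\qquad\Sigma\le X^{o(1)}QM_j^{-2}(1+QP^{-2/5}).
\]
These bounds imply that
\begin{equation}\label{both}
\Sigma\,(1+QY^{\eps-1})\la V^{-\eps}.
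\end{equation}
Indeed, if $Y\ge X^{1/4}$ the first bound suffices. If $Y<X^{1/4}$, we use the second, together with $P\le X^{5/8}$ and $M_j=X^{1+o(1)}/(PY)$. The left side of \eqref{both} is then at most
\[
X^{o(1)}\,\frac{QP^2Y^2}{X^2}\cdot\frac{X^{1/4}}{P^{2/5}}\cdot\frac{X^{1/4}}Y\le QX^{-1/4+o(1)}=X^{-2\eps+o(1)}.
\]

\smallskip\emph{Conclusion.}
By \eqref{low} and \eqref{intG}, the moduli $d\le V^{1/4}$ contribute $\la V^{-1/2}$ to $\Phi(G)$. For $V^{1/4}\le F\le Q$, Cauchy--Schwarz with \eqref{back}, \eqref{fwd} and \eqref{both} gives
\[
\Bigl|\sum_{F<d\le2F}\Phi(G_d)\Bigr|^2\la(1+F\Sigma)(F^{-1}+Y^{\eps-1})\la V^{-\eps}.
\]
Summing over dyadic $F$ proves the lemma.
\end{proof}

\begin{lem}\label{avgBT}
We have
\[
\sum_{w\in\cW}\#\{2\le m\le N:mp_w+1\text{ is prime}\}\le\frac{(2+o(1))N}{\log D}|\cW|+O(XV^{-\eps/5}).
\]
\end{lem}

\begin{proof}
Let $\mathcal D$ be the set of squarefree $n\le\sqrt D$ with $\omega(n)\le2\log L$ and no prime factor in $\mathcal B$. The last two conditions remove only $o(L)$ from the sum of $1/\phi(n)$. Hence $\sum_{n\in\mathcal D}1/\phi(n)\sim\frac12\log D$. Selberg's sieve with the divisor-closed support $\mathcal D$ gives weights $\lambda_t$, supported on least common multiples of pairs from $\mathcal D$, such that
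\[
\lambda_1=1,\quad|\lambda_t|\le3^{\omega(t)}\le L^5,\quad\sum_{t\mid n}\lambda_t\ge0,\quad\sum_t\frac{\lambda_t}t=\frac{2+o(1)}{\log D}.
\]
Write $t=ad$, where $a\le z^{4\log L}$ is composed of primes $\le z$ and $d$ is a modulus. On $\Omega$ define
\[
\psi_a(n)=\sum_d\lambda_{ad}1_{d\mid n}=\sum_dc(a,d)\xi_{d,0}(n),\qquad|c(a,d)|\le L^6.
\]
The sum $\sum_{a\mid mp_w+1}E_wU_{m,1}\psi_a$ is nonnegative. It is at least $1-o(1)$ when $mp_w+1$ is prime, since $p_w>D$ and only $O(L)$ coordinates are averaged. We sum it over $m$, noting that $a\mid mp_w+1$ confines $m$ to one class modulo $a$.

The terms with $d=1$ give $N\sum_t\lambda_t/t+o(N/L)$. For $d>1$, the function $m\mapsto E_wU_{m,1}\xi_{d,0}$ is bounded by $1$, has period $d$, and has mean $0$ or $d^{-2}$. So the terms with $1<d\le V$ give
\[
\ll L^6\sum_a\sum_{z<d\le V}\Bigl(\frac N{ad^2}+d\Bigr)=o(N/L).
\]
For the terms with $d>V$, we take absolute values and sum over all $a$ and all classes modulo $a$. There are $\la1$ of these. By Cauchy--Schwarz and Lemma \ref{mean}, the total over $w\in\cW$ is $\la XV^{-\eps/4}$.
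\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We bound $N_p^*(X)$ for large $X$. The words with product at most $X^{9/10}$ number $o(X/L)$, by Lemma \ref{count}. So do those with more than $L^{\eps/20}$ letters, by the proof of Theorem \ref{long}. Each remaining word has the form $wmv$, where $m\ge N_0$ and all letters of $v$ are less than $N_0$. In particular $A_v=X^{o(1)}$.

Suppose first that $v$ is a given word with $R-1\ge1$ letters. We claim that the number of pairs $(w,m)$ is
\begin{equation}\label{tail}
\ll(2L^{-7/10})^R\,XZ/A_v.
\end{equation}
For $A_w\ge\sqrt X$, divide the range of $m$ into dyadic intervals $m\sim M$ with $M\le X/(A_wA_v)$. Put $T=\sum_{m\sim M}U_{m,1}/m$. By \eqref{detect}, such an interval contains at most
\[
4M\,E_wT\nu_v\le4M\textstyle\int\nu_v+4M\,E_w|T\nu_v-\int T\nu_v|
\]
values of $m$. Sum over $M$ and $w$, using \eqref{brun} for the first term and Lemma \ref{key} for the second. The second term gives $O(L^{1-2R}XZ/A_v)$, so the total satisfies \eqref{tail}.

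For $A_w<\sqrt X$ we have $m>X^{1/3}$. Let $\Phi_m$ be evaluation at $mp_w+1$, averaged over the coordinate $\ell=p_w$ if there is one. Then $\overline\Phi=\int$, and as in \eqref{detect}, $\Phi_m(\nu_v)\ge1/2$ for each $m$ to be counted. Now \eqref{period} and \eqref{brun} complete the proof of \eqref{tail}.

The possible $v$ with $R-1$ letters have weight at most $L^{(R-1)/4}$. Summing \eqref{tail} over $v$ and $R\ge2$, we find that the words with nonempty $v$ number $O(XZL^{-23/20})$.

It remains to count the words $wm$ with $N_0\le m\le X/A_w$. If $A_w\le\sqrt X$, then \eqref{BT} allows at most $(8+o(1))X/(A_wL)$ values of $m$. If $\sqrt X<A_w\le X/D$, it allows at most $(2+o(1))X/(A_w\log D)$. If $A_w>X/D$, round $X/A_w$ up to an integer $N$ of the form $\lceil(1+1/L)^i\rceil$. Sort the words $w$ by $N$ and by the dyadic sizes of their letters. This gives $\la1$ sets $\cW$, and Lemma \ref{avgBT} applies to each. Since $Z\ge1$, we conclude that
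\begin{equation}\label{final}
N_p^*(X)\le\frac XL\Bigl(9Z_p(\sqrt X)+\frac{16+o(1)}{1-8\eps}\bigl(Z_p(X)-Z_p(\sqrt X)\bigr)\Bigr).
\end{equation}

Given $p$ and $x$, let $K$ be the maximum of $N_p^*(X)/(X\log^{15}X)$ over $2\le X\le x$, and let $X$ attain it. Clearly $K\gg1$. If $X$ is large, partial summation gives
\begin{align*}
Z_p(\sqrt X)&\le(2^{-16}+o(1))KL^{16}/16,\\
Z_p(X)-Z_p(\sqrt X)&\le(1-2^{-16}+o(1))KL^{16}/16.
\end{align*}
Then \eqref{final} yields
\[
1\le\frac9{16}\,2^{-16}+\frac{1-2^{-16}}{1-8\eps}+o(1).
\]
With $\eps=10^{-7}$ the constant on the right is less than $1$. Hence $X$ is bounded by an absolute constant, and Lemma \ref{count} gives $K\ll1$.
\end{proof}

\end{document}
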